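# Hubbard Quantum Batteries of Arbitrary Size: Bosons vs. Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare Fermi-Hubbard and Bose-Hubbard chains as quantum batteries charged by on-site interactions. With one particle per site on average and at most two bosons on a site, a fermionic advantage in power was known analytically for three sites and numerically up to seven. We prove that it holds for every chain of three or more sites and survives in the thermodynamic limit. It persists in a range of interaction, temperature and disorder that does not shrink with the size of the lattice. We also show that bosons win beyond a size-independent repulsion, so that the critical interaction stays bounded. Finally, we prove that the advantage depends on the occupation cutoff: without it, noninteracting bosons deliver more power than fermions on every chain of three or more sites.

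## I. Introduction

Quantum technologies need devices that store energy and release it quickly. Since Alicki and Fannes introduced the quantum battery (QB) [1], many-body systems have been studied for this purpose. Ultracold atoms allow one to ask whether bosons or fermions make the better battery.

Konar, Lakkaraju, Ghosh and Sen(De) [2] posed this question for the *Fermi-Hubbard* (FH) and *Bose-Hubbard* (BH) chains, with at most two bosons per site. They proved that the two batteries coincide on $L=2$ sites and that fermions win for $L=3$ at zero interaction. Their numerics for $L\le7$ show a fermionic advantage below a critical repulsion which grows with $L$. A later work added a Wannier-Stark field to the charger [3], but its comparison of interaction-charged batteries on longer chains is also numerical. Recent designs use trapped gases [4], a Hubbard-Holstein model [5] and a double quantum dot [6]. To our knowledge, the hierarchy of Ref. [2] has not been proved for any $L>3$.

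The difficulty lies with the bosons. The corresponding quench of an infinite Fermi sea was solved by Iyer *et al.* [7], whereas bosons with an occupation cutoff are strongly correlated even when the on-site interaction vanishes.

In this work, we establish the hierarchy for all $L\ge3$ without solving the bosonic chain. We combine a cluster bound of Anderson's type [8], a variational energy, and the vanishing of commutators in stationary states. These ingredients are familiar from numerical certification of ground-state properties [9–11]. Here they give a single four-site inequality, small enough to check by hand, which works for every longer chain as well.

Sec. II defines the battery, and Sec. III proves the fermionic advantage. Sec. IV identifies two situations in which bosons win at every size. Sec. V treats robustness, and Sec. VI concludes.

## II. Modelling of the battery and its work output

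*Battery.* Following Ref. [2], we take an open chain of $L$ sites holding $L$ particles, with
$$H=-\sum_{j=1}^{L-1}J_jK_{j,j+1}+\sum_{j=1}^LU_jd_j .$$

- For fermions ($\mu=f$), $K_{ij}=\sum_\sigma c_{i\sigma}^\dagger c_{j\sigma}+\text{h.c.}$ and $d_j=n_{j\uparrow}n_{j\downarrow}$, with $N_\uparrow=\lceil L/2\rceil$ and $N_\downarrow=\lfloor L/2\rfloor$.
- For bosons ($\mu=b$), $K_{ij}=b_i^\dagger b_j+\text{h.c.}$ and $d_j=n_j(n_j-1)/2$. Except in Proposition 4, the Hilbert space is restricted to $n_j\le2$.

We write $K=\sum_jK_{j,j+1}$ and $D=\sum_jd_j$. The ordered model has $J_j=1$ and $U_j=U$. The initial state is a ground state of $H$ or the state $e^{-H/T}/Z$, and $\langle\cdot\rangle$ is the expectation in it. All constants $C$, including those implicit in $O(\cdot)$, are independent of $L$.

*Charging and performance.* The state evolves under $U_cD$ with $U_c>0$. As in Ref. [2], the work output $W^\mu(t)$ is the gain in energy after the spectrum of $H$ is rescaled to $[-1,1]$. The figure of merit is $P^\mu_{\max}=\max_tW^\mu(t)/t$.

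Every hop changes $D$ by $0$ or $\pm1$. We use the standard splitting [12] $K_{ij}=K^0_{ij}+K^+_{ij}+K^-_{ij}$, and set
$$R_{ij}=K^+_{ij}+K^-_{ij},\qquad R=\sum_jR_{j,j+1}.$$

**Proposition 1.** *Let $\Delta$ be the spectral width of $H$. Then*
$$W^\mu(t)=A^\mu(1-\cos U_ct),\qquad A^\mu=\frac2\Delta\sum_jJ_j\langle R_{j,j+1}\rangle. \tag{1}$$
*Hence $P^\mu_{\max}=\kappa U_cA^\mu$, where $\kappa=\max_\theta(1-\cos\theta)/\theta=0.7246\ldots$*

*Proof.* In the Heisenberg picture, $K^\pm_{ij}$ acquires the factor $e^{\pm iU_ct}$, while $K^0_{ij}$ and $d_j$ are constant. The initial state is real in the Fock basis, so $\langle K_{ij}^\pm\rangle=\langle R_{ij}\rangle/2$. The rescaling supplies the factor $2/\Delta$. ∎

This time dependence agrees with Refs. [2,3,7]. The task is to compare the amplitudes $A^\mu$.

## III. Performance for every lattice size: Bosons vs. fermions

In this section we take the ground state of the ordered model at $U=0$. Let $E_L$ be the largest eigenvalue of $K$. The spectrum of $K$ is symmetric, so $A^\mu=\langle R\rangle/E_L$.

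**Proposition 2.** *At $U=0$, we have $A^f>A^b$, and hence $P^f_{\max}>P^b_{\max}$, for every $L\ge3$. Moreover,*
$$\limsup_{L\to\infty}A^b\le\frac{161}{240}<0.671,\qquad \liminf_{L\to\infty}A^f\ge\frac12+\frac2{\pi^2}>0.702 .$$

The proof uses three lemmas.

### Bosons: a four-site inequality

**Lemma 1.** *For bosons and $L\ge4$, there is an anti-Hermitian operator $G$, a sum of identical three-site terms, such that*
$$30R+8K-[K,G]\le45L-21. \tag{2}$$

*Proof.* Write $s=\sqrt2$. On three consecutive sites, define the reflection-symmetric operator
$$
\begin{aligned}
G_{123}=s\big[\,&2(|210\rangle+|012\rangle)\langle111|-(|200\rangle+2|020\rangle+|002\rangle)\langle101|\\
&-(|022\rangle+2|202\rangle+|220\rangle)\langle121|\,\big]-\text{h.c.},
\end{aligned}
$$
and let $G=\sum_{j=1}^{L-2}G_{j,j+1,j+2}$.

Let $Y_{abc}$ be a real symmetric operator that moves a particle between $a$ and $b$ with an amplitude depending on $n=n_c$. In the basis $|n_an_bn_c\rangle$, its nonzero elements are:

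| transition | $n=0$ | $n=1$ | $n=2$ |
|---|---|---|---|
| $20n\leftrightarrow11n$ | $11s$ | $9s$ | $8s$ |
| $02n\leftrightarrow11n$ | $8s$ | $10s$ | $10s$ |
| $10n\leftrightarrow01n$ | $8$ | $16$ | $12$ |
| $21n\leftrightarrow12n$ | $16$ | $20$ | $16$ |

With $F_{ij}=30R_{ij}+8K_{ij}$, set
$$
\begin{aligned}
M_{1234}&=F_{23}+Y_{123}-Y_{234}+Y_{432}-Y_{321}-[K_{12}+K_{34},\,G_{123}+G_{234}],\\
B_{123}&=F_{12}-Y_{123}+Y_{321}-[K_{23},G_{123}].
\end{aligned}\tag{3}
$$
We claim that
$$30R+8K-[K,G]=\sum_{j=1}^{L-3}M_{j,j+1,j+2,j+3}+B_{123}+B_{L,L-1,L-2}.$$
Each $F_{j,j+1}$ occurs once on the right. The $Y$ terms in the sum telescope, and the two $B$ operators cancel what remains.

The operator $G_{j,j+1,j+2}$ overlaps the bonds starting at $j-1,j,j+1,j+2$. The cluster starting at $j$ supplies its commutators with the bonds $j$ and $j+2$. The cluster starting at $j-1$ supplies the other two. At each end of the chain, the one missing commutator is in $B$. This proves the claim.

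Appendix A shows that $\|M\|\le45$ and $\|B\|\le57$. The right side is therefore at most $45(L-3)+114$. ∎

**Lemma 2.** *For bosons, $E_L\ge1.6L-1.49$ for all $L\ge4$, and $E_5\ge\sqrt{45}$.*

The proof is variational and is given in Appendix B.

### Fermions: exact amplitude

**Lemma 3.** *Let $x=\pi/[2(L+1)]$. Put $f=\csc$ for even $L$ and $f=\cot$ for odd $L$. Then*
$$A^f=\frac12+2\,\frac{\sum_{j=1}^{L-1}g_j^3}{\sum_{j=1}^{L-1}g_j},\qquad g_j=\frac x\pi\Big[f(x)-(-1)^jf\big((2j+1)x\big)\Big]. \tag{4}$$
*For $L\ge9$,*
$$\frac12+\frac2{\pi^2}+\frac{0.2}{L-1}<A^f<0.79. \tag{5}$$

*Proof.* The orbitals are $\sqrt{2/(L+1)}\sin(2mjx)$. For odd $L$, the zero mode lives on odd sites and does not contribute to nearest-neighbor correlations. For either spin,
$$\langle c^\dagger_{j\sigma}c_{j+1,\sigma}\rangle=\frac1{L+1}\sum_{m=1}^{\lfloor L/2\rfloor}\big[\cos2mx-\cos\big(2m(2j+1)x\big)\big]=g_j .$$

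A hop of one spin changes $D$ exactly when the occupations of the other spin differ on the two sites. At least one of those sites has mean occupation $1/2$ per spin. By Wick's theorem, the occupations differ with probability $1/2+2g_j^2$. The two spins are independent, so $\langle R_{j,j+1}\rangle=4g_j(1/2+2g_j^2)$, while $E_L=4\sum_jg_j$. This gives Eq. (4). The estimates (5) are derived in Appendix C. ∎

### Comparison

*Proof of Proposition 2.* For $L=3$, Ref. [2] gives $A^f=0.75$ and $A^b\approx0.621$. For $L\ge4$, the commutator in Eq. (2) has zero expectation in the ground state. Therefore
$$A^b\le\frac{45L-21}{30E_L}-\frac4{15}, \tag{6}$$
with $E_L$ the bosonic eigenvalue. Lemma 2 and Eq. (4) give the following values.

| $L$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| $A^f$, rounded down | 0.840 | 0.750 | 0.790 | 0.744 | 0.767 |
| bound on $A^b$, rounded up | 0.813 | 0.748 | 0.757 | 0.743 | 0.733 |

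For $\ell=L-1\ge8$, Lemma 2 and Eq. (5) yield
$$(30A^f+8)E_L\ge(29.07+6/\ell)(1.6\ell+0.11)>46.5\ell+12.7>45\ell+24 .$$
The last expression equals $45L-21$, so $A^f>A^b$ by Eq. (6). The limits follow from Eqs. (5) and (6) and Lemma 2. ∎

**Remark 1.** By Proposition 1, $W^f(t)\ge W^b(t)$ at every time, with equality only when both vanish.

## IV. Effects of strong repulsion and of the occupation cutoff

*Strong repulsion.* The critical repulsion found in Ref. [2] increases with $L$. We now show that it cannot diverge.

**Proposition 3.** *There are constants $C$ and $U_1$ such that, for all $L\ge3$ and $U\ge U_1$, the ground states of the ordered models satisfy*
$$P^f_{\max}/P^b_{\max}\le5/6+C/U<1 .$$

*Proof.* The number of sites that are not singly occupied is $2D$. The operator $K_{j,j+1}$ has no matrix elements between states in which both of its sites are singly occupied. The Cauchy-Schwarz inequality therefore gives $|\langle K\rangle|\le C\sqrt{L\langle D\rangle}$. A trial state with $D=0$ shows that $U\langle D\rangle\le\langle K\rangle$. Hence $\langle D\rangle=O(L/U^2)$.

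Let $S=\sum_j(K^+_{j,j+1}-K^-_{j,j+1})$. Since $[D,S]=R$ and $\langle[H,S]\rangle=0$,
$$U\langle R\rangle=\langle[K,S]\rangle .$$
The right side is a sum of bounded terms on two or three sites. Project each term, on both sides, onto single occupancy of its sites. This changes the total by $O(\sqrt{L\langle D\rangle})=O(L/U)$.

Terms involving two different bonds then vanish, because they change the occupation of an outer site. A one-bond term becomes $2K^-_{j,j+1}K^+_{j,j+1}$. This equals $8$ for bosons. For fermions it equals $8\Pi_j$, where $\Pi_j$ projects onto the singlet of two singly occupied sites. Thus
$$U\langle R\rangle_b=8(L-1)+O(L/U),\qquad U\langle R\rangle_f=8\sum_j\langle\Pi_j\rangle+O(L/U).$$

Addition of three spins gives $\Pi_j+\Pi_{j+1}\le3/2$. Grouping the bonds in pairs yields $\sum_j\Pi_j\le\frac56(L-1)$ for $L\ge3$. Both models have $\Delta=U\lfloor L/2\rfloor+O(L)$, and Eq. (1) completes the proof. ∎

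*Removing the cutoff.* The next result shows that the fermionic advantage is not a consequence of exchange statistics alone.

**Proposition 4.** *If bosonic occupations are unrestricted, the ground states of the ordered models at $U=0$ satisfy $P^b_{\max}>P^f_{\max}$ for every $L\ge3$.*

*Proof.* All $L$ bosons occupy the orbital with site probabilities $p_j=\frac2{L+1}\sin^2\frac{\pi j}{L+1}$. Set $\sigma_j=p_j+p_{j+1}$ and $\tau_j=\sqrt{p_jp_{j+1}}$, so that $\sum_j\tau_j=\cos\frac\pi{L+1}$.

The charging produces the familiar collapse and revival of coherence [13]. With $\theta=U_ct$, it maps $b_j^\dagger b_{j+1}$ to $b_j^\dagger e^{i\theta(n_j-n_{j+1})}b_{j+1}$. Averaging over the multinomial distribution of the other $L-1$ bosons gives
$$W^b=1-\frac{\sum_j\tau_j\,\mathrm{Re}\,z_j^{L-1}}{\sum_j\tau_j},\qquad z_j=1-\sigma_j+p_je^{i\theta}+p_{j+1}e^{-i\theta}. \tag{7}$$

Choose $\theta=\pi/3$. For $L\ge7$ we have $p_j\le1/4$, so
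$$(1-\tau_j)^2-|z_j|^2=(\sigma_j/2-\tau_j)(2-2\sigma_j-4\tau_j)\ge0 .$$
Since $(L-1)\tau(1-\tau)^{L-1}\le1/e$ on $[0,1]$, it follows that
$$\frac{P^b_{\max}}{U_c}\ge\frac3\pi\Big(1-\frac1{e\cos(\pi/8)}\Big)>0.574 .$$
For these sizes $A^f<0.79$, so $P^f_{\max}/U_c<0.573$.

For $L=3,4,5,6$, Eq. (7) at $\theta=\pi/3$ gives $W^b>0.65,\ 0.69,\ 0.71,\ 0.71$, respectively. Hence $P^b_{\max}/U_c>0.62$, whereas $P^f_{\max}/U_c\le0.84\,\kappa<0.61$. ∎

## V. Robustness against interaction, temperature and disorder

We restore the cutoff. Continuity at fixed $L$ would give only a range of parameters that might shrink as $L$ grows. Lemma 1 is an operator inequality, which allows a uniform statement.

**Proposition 5.** *There is an $\epsilon_0>0$ such that $P^f_{\max}>P^b_{\max}$ for every $L\ge3$ whenever $T$, all $|U_j|$ and all $|J_j-1|$ are at most $\epsilon_0$.*

*Proof.* Suppose these quantities are at most $\epsilon$, and write $H=-K+V$. Then $V$ is a sum of $O(L)$ local terms of norm $O(\epsilon)$. The entropy is at most $L\ln4$, so the energy of the initial state exceeds the minimum by at most $TL\ln4$. For either model,
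$$\langle K\rangle=E_L-O(\epsilon L),\qquad A^\mu=\langle R\rangle/E_L+O(\epsilon). \tag{8}$$

For bosons, stationarity gives $\langle[K,G]\rangle=\langle[V,G]\rangle=O(\epsilon L)$. So Eq. (6) holds up to an error $O(\epsilon)$.

For fermions, let $\Omega$ be the Fermi sea of Sec. III. Let $\nu_k$ count the particle or hole excitation in the mode of energy $\varepsilon_k$, and set $\mathcal N=\sum_k\nu_k$. Then $E_L-K=\sum_k|\varepsilon_k|\nu_k$. At most $C(\sqrt\epsilon L+1)$ modes have $|\varepsilon_k|<\sqrt\epsilon$. Equation (8) therefore gives $\langle\mathcal N\rangle\le C(\sqrt\epsilon L+1)$.

Decompose $c_{j\sigma}=\alpha_{j\sigma}+\beta^\dagger_{j\sigma}$, where $\alpha$ and $\beta$ annihilate $\Omega$, so that $\mathcal N=\sum_{j\sigma}(\alpha^\dagger_{j\sigma}\alpha_{j\sigma}+\beta^\dagger_{j\sigma}\beta_{j\sigma})$. Normal ordering writes $R_{j,j+1}-\langle R_{j,j+1}\rangle_\Omega$ as a bounded number of monomials in these operators on the sites $j,j+1$, with bounded coefficients. Each monomial has an annihilator on its right or a creator on its left. By Cauchy-Schwarz,
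$$|\langle R\rangle-\langle R\rangle_\Omega|\le C\sqrt{L\langle\mathcal N\rangle}.$$
Thus $A^f$ differs from the value (4) by at most $C(\sqrt\epsilon+1/L)^{1/2}$.

The two limits in Proposition 2 are separated by more than $0.03$. Hence $A^f>A^b$ for all $L\ge L_0$ and $\epsilon\le\epsilon_1$, with absolute constants $L_0$ and $\epsilon_1>0$.

For the finitely many sizes $3\le L<L_0$, both unperturbed ground states are nondegenerate. By Eq. (8), the initial states converge to them as $\epsilon\to0$. The strict inequality of Proposition 2 then persists for small $\epsilon$. ∎

**Remark 2.** The statement holds for each realization of bounded disorder, and so also for quenched averages. Together with Proposition 3, it confines every repulsive ground-state crossing of the two powers to $[\epsilon_0,U_1]$, for all $L\ge3$.

## VI. Conclusion

We proved that the FH battery outperforms the BH battery with at most two bosons per site on every chain of three or more sites. At zero interaction, the gain in power is at least $4.7\%$ in the thermodynamic limit. The advantage tolerates weak interaction, temperature and disorder uniformly in the size. It is reversed at every size by strong repulsion, and at zero interaction by removing the cutoff.

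We have not computed $\epsilon_0$ or $U_1$, and our argument does not reach the full range of interactions seen numerically in small chains. The uniqueness of the crossing, and the bosonic advantage at high temperature reported in Ref. [2], are not settled here.

## Appendix A: Norms of the cluster operators

All matrices below follow by applying Eq. (3) to Fock states. The elements of $K_{ij}$ are $1$ for $10\leftrightarrow01$, $2$ for $21\leftrightarrow12$, and $s$ for $11\leftrightarrow20,02$. Only the last belong to $R_{ij}$. For example,
$$M|1110\rangle=12s|1200\rangle+9s|2010\rangle-s|1002\rangle+10s|0210\rangle+17s|1020\rangle+16|1101\rangle-8|0111\rangle .$$

Both $M$ and $B$ conserve the particle number $N$ and flip the parity of $\sum_jjn_j$. It is therefore enough to bound their blocks between the two parities. In addition, $M$ commutes with the reflection $y\mapsto\bar y$ of configurations.

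We use the fact that a symmetric matrix is positive definite if its pivots in Gaussian elimination are positive. Pivots are quoted to one decimal.

*Odd $N$ for $M$.* For $N=1$ and $N=7$, $M$ is the matrix of a path with weights $(8,-8,8)$ and $(16,-16,16)$. Its norm is at most $32$.

For $N=3,5$, define $(M_N)_{yz}=\langle\bar y|M|z\rangle$. In the basis $(0021,2100,0102,2001,0120,0201,1011,1110)$,
$$M_3=\begin{pmatrix}
0&16&0&-2&0&-2&0&12s\\
16&0&-8&0&4&0&4s&0\\
0&-8&0&8&4&0&s&9s\\
-2&0&8&-4&0&-6&11s&-s\\
0&4&4&0&-8&12&4s&10s\\
-2&0&0&-6&12&-8&8s&17s\\
0&4s&s&11s&4s&8s&-12&16\\
12s&0&9s&-s&10s&17s&16&-8
\end{pmatrix}.$$
In the basis $(2201,0122,2120,0221,2102,2021,1211,1112)$,
$$M_5=\begin{pmatrix}
0&12&0&-2&0&-2&0&15s\\
12&0&-12&0&4&0&5s&0\\
0&-12&0&16&4&0&2s&10s\\
-2&0&16&-4&0&-6&10s&-2s\\
0&4&4&0&-8&16&8s&9s\\
-2&0&0&-6&16&-8&8s&12s\\
0&5s&2s&10s&8s&8s&-12&20\\
15s&0&10s&-2s&9s&12s&20&-8
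\end{pmatrix}.$$

| matrix | pivots |
|---|---|
| $45-M_3$ | 45, 39.3, 43.4, 47.4, 52.4, 49.5, 48.0, 10.9 |
| $45+M_3$ | 45, 39.3, 43.4, 39.4, 36.0, 32.1, 21.2, 6.0 |
| $45-M_5$ | 45, 41.8, 41.6, 42.6, 52.4, 47.3, 44.4, 5.2 |
| $45+M_5$ | 45, 41.8, 41.6, 34.6, 35.9, 29.1, 21.1, 2.3 |

*Even $N$ for $M$.* For $N=0,8$, $M$ vanishes. Otherwise we use normalized vectors proportional to $|y\rangle\pm|\bar y\rangle$, and call the blocks $M_N^\pm$.

For $N=4$, the rows are $(2011,0211,1201,2110)$. The columns are $(1111,2002,0220,2020,2101,1210,2200)$, of which the first three are absent from $M_4^-$:
$$M_4^+=\begin{pmatrix}
18&22&0&8s&-4&12&0\\
20&0&20&8s&12&-4&0\\
26&-4&-2&-6s&16&12&-3s\\
-12&-2&-4&16s&16&20&14s
\end{pmatrix},\quad
M_4^-=\begin{pmatrix}
8s&-16&4&0\\
-8s&-4&16&0\\
-6s&16&12&-3s\\
16s&16&20&14s
\end{pmatrix}.$$
The matrix
$$45^2-M_4^+(M_4^+)^T=\begin{pmatrix}
929&-392&-364&-172\\
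-392&937&-528&-48\\
-364&-528&839&76\\
-172&-48&76&301
\end{pmatrix}$$
has pivots $929,\ 771.6,\ 94.3,\ 148.7$.

For $N=2$, take rows $(1100,1001,0110)$ and columns $(1010,2000,0200)$. For $N=6$, replace each $n$ by $2-n$. Then
$$M_2^+=\begin{pmatrix}-8&11s&8s\\8s&-2&-6\\16s&-2&32\end{pmatrix},\qquad
M_6^+=\begin{pmatrix}-12&10s&8s\\16s&-4&-12\\20s&-4&28\end{pmatrix},$$
while $M_2^-=(-12,11s,8s)$ and $M_6^-=(-16,10s,8s)$.

For $X=M_4^-,M_2^+,M_6^+,M_2^-,M_6^-$, the absolute row sums of $XX^T$ are at most $1860,\ 1758,\ 2000,\ 514,\ 584$, respectively. All are below $45^2=2025$. Hence $\|M\|\le45$.

*The boundary operator.* For $N=0,1,5,6$, the norm of $B$ is at most $16$.

For $N=2$, take rows $(110,011)$ and columns $(200,020,101,002)$. For $N=4$, replace each $n$ by $2-n$. For $N=3$, take rows $(111,210,012)$ and columns $(201,021,120,102)$. The blocks are
$$B_2=\begin{pmatrix}26s&28s&16&-s\\0&8s&-2&11s\end{pmatrix},\qquad
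B_4=\begin{pmatrix}26s&26s&20&-2s\\0&8s&2&10s\end{pmatrix},$$
$$B_3=\begin{pmatrix}27s&24s&10s&9s\\12&0&4&4\\0&16&4&0\end{pmatrix}.$$
The pivots of $57^2-B_NB_N^T$ are $(71,\ 688.6)$ for $N=2$, $(137,\ 1653.8)$ for $N=4$, and $(277,\ 1917.8,\ 876.5)$ for $N=3$. Hence $\|B\|\le57$.

## Appendix B: Lower bound on the bosonic hopping energy

*Concavity in the particle number.* Let $E(N)$ be the largest eigenvalue of $K$ with $N$ bosons on $L$ sites, so that $E_L=E(L)$. We first show that $E(N)$ is concave. Jiang [14] proved the hard-core analogue, also by means of Lorentzian polynomials.

We need the following facts about this class of homogeneous polynomials.

- It contains the powers of linear forms with nonnegative coefficients, and it is closed under limits [15].
- It is preserved by linear substitutions with nonnegative coefficients (Theorem 2.10 of Ref. [15]).
- It is preserved by deleting all monomials that exceed prescribed degrees in the individual variables (Proposition 3.3 of Ref. [16]).
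- In two variables, its members have log-concave coefficient sequences (Example 2.26 of Ref. [15]).

Represent $b_j^\dagger$ by $z_j$ and $b_j$ by $\partial/\partial z_j$. Let $K_\infty$ be the unrestricted hopping operator, and let $Q$ truncate to degree at most two in each of $z_1,\dots,z_L$. For $t\ge0$, the operator $e^{tK_\infty}$ is the substitution $z\mapsto e^{t\mathcal A}z$, where $\mathcal A$ is the adjacency matrix of the chain. With $h=(z_0+z_1+\dots+z_L)^{2L}$, the polynomial
$$e^{tK}Qh=\lim_{m\to\infty}\big(Qe^{tK_\infty/m}\big)^mQh$$
is therefore Lorentzian.

Set $z_1=\dots=z_L=z$. The coefficients $a_N(t)$ of $z_0^{2L-N}z^N$ are then log-concave in $N$. Each $a_N(t)$ is a matrix element of $e^{tK}$ between two strictly positive $N$-particle vectors. By the Perron-Frobenius theorem, $t^{-1}\ln a_N(t)\to E(N)$. So $E(N)$ is concave.

By Jensen's inequality, $E_L\ge\langle K\rangle_\psi$ for any state $\psi$ whose *mean* particle number is $L$.

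*A trial state.* Take positive numbers with
$$\alpha^2=0.53,\quad\beta^2=0.2,\quad\gamma^2=0.21,\quad\delta^2=0.1,\quad\gamma'^2=0.235,\quad\delta'^2=0.125 .$$
Define
$$T_1=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix},\qquad T_2=T_0^T=\begin{pmatrix}\gamma&\delta\\-\delta&0\end{pmatrix},$$
$$v_1=(\alpha,0),\qquad v_2=(\gamma',\delta'),\qquad v_0=(\gamma',-\delta'),$$
and let $\psi(n_1,\dots,n_L)=v_{n_1}T_{n_2}\cdots T_{n_{L-1}}v_{2-n_L}^T$.

Conjugation by $\mathrm{diag}(1,-1)$ shows that $\psi$ is invariant under $n_j\to2-n_j$ on all sites. Its mean particle number is thus $L$. Transposition shows that $\psi$ is also reflection symmetric.

For $\Lambda=\mathrm{diag}(1,1/4)$,
$$\sum_nv_n^Tv_n=\sum_nT_n^T\Lambda T_n=\sum_nT_n\Lambda T_n^T=\Lambda .$$
Hence $\|\psi\|^2=\mathrm{Tr}\,\Lambda^2=17/16$.

Put $X_n=T_{n+1}^T\Lambda T_n$, and note that $T_n\Lambda T_{n+1}^T=X_{1-n}$. An interior bond contributes to $\langle K\rangle_\psi$ the amount
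$$
\begin{aligned}
&\frac{32}{17}\mathrm{Tr}\big[(X_0+sX_1)^T(X_1+sX_0)\big]\\
&\quad=\frac{32}{17}\Big[3\Big(\alpha^2\gamma^2+\frac{\alpha\beta\delta^2}2\Big)+2s\Big(\alpha^2\gamma^2+\alpha^2\delta^2+\frac{\beta^2\delta^2}{16}\Big)\Big]>1.601 .
\end{aligned}
$$
For an end bond, $X_n$ in the first factor is replaced by $v_{n+1}^Tv_n$. This gives
$$\frac{32}{17}\Big[3\Big(\alpha^2\gamma\gamma'+\frac{\alpha\beta\delta\delta'}4\Big)+2s\alpha^2(\gamma\gamma'+\delta\delta')\Big]>1.658 .$$
Therefore $E_L\ge1.6(L-3)+3.316>1.6L-1.49$.

*Five sites.* Let $\phi$ be reflection symmetric, with amplitude $2$ on $20111,\ 02111,\ 12011,\ 10211$ and amplitude $1$ on $21101,\ 01121,\ 21020,\ 21002,\ 01220,\ 01202$. Apart from the mirror images of these, all other amplitudes vanish. Then $\|\phi\|^2=44$. Up to reflection, the nonzero amplitudes of $K\phi$ are:

| state | amplitude | state | amplitude |
|---|---|---|---|
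| 11111 | $16s$ | 20021 | $2+4s$ |
| 21011 | $7+2s$ | 02201 | $1+4s$ |
| 01211 | $8+2s$ | 22001 | $s$ |
| 12101 | $9$ | 00221 | $s$ |
| 21110 | $3+2s$ | 20120 | $3+4s$ |
| 20201 | $1+5s$ | 20102 | $2+4s$ |
| 02021 | $2+5s$ | 02120 | $4+4s$ |

Thus $\|K\phi\|^2=1488+348s>45\cdot44$, and $E_5\ge\sqrt{45}$. This proves Lemma 2.

## Appendix C: Estimates for the Fermi sea

Let $L\ge9$, so that $x\le\pi/20$. Put $\ell=L-1$ and
$$\Sigma=\sum_jg_j=\sum_{m=1}^{\lfloor L/2\rfloor}\cos2mx=\frac{f(x)-1}2 .$$
In this range, $1/x-0.053\le f(x)\le1/x+0.027$. Hence
$$\ell/\pi+0.11\le\Sigma\le0.34\,\ell .$$

On $(0,\pi/2)$, the function $y\cot y$ decreases and $y\csc y$ increases. Equation (4) therefore gives
$$g_1=g_{L-1}\ge\frac x\pi(\cot x+\cot3x)>0.413,$$
$$0.24<\frac x\pi(\cot x-\csc5x)\le g_j\le\frac x\pi(\csc x+\csc3x)<0.43 .$$

For the lower bound, put $g_*=1/\pi$ and use the identity
$$g^3=g_*^2g+2g_*^2(g-g_*)+(g-g_*)^2(g+2g_*).$$
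Sum it over the bonds, keeping the last term only for the two end bonds. This gives
$$\sum_jg_j^3-\frac\Sigma{\pi^2}>0.022+0.018=0.04 .$$
Dividing by $\Sigma\le0.34\,\ell$ proves the first inequality in (5).

For the upper bound, convexity on $[0.24,0.43]$ gives $g^3\le0.3457g-0.069$. Hence
$$\frac{\sum_jg_j^3}{\Sigma}\le0.3457-\frac{0.069}{0.34}<0.143,$$
and $A^f<0.79$.
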